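\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\vp}{v_1^{-1}\pi}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\GG}{\mathbb G_h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Higher periodic homotopy groups]{From representation theory to higher periodic homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

Fix an odd prime $p$ and an integer $h\ge1$. The $v_h$-periodic homotopy groups of a space $X$ are the homotopy groups of a spectrum, the value at $X$ of the Bousfield--Kuhn functor. Following \cite{BR1}, we work with the $K(h)$-localization of this spectrum, which we denote by $\Phi_hX$. For a compact Lie group $G$, $\pi_*\Phi_1G$ is the usual $\vp_*(G)$. For $h\ge2$, $\pi_*\Phi_hG$ is the version of $v_h$-periodic homotopy which is detected by Morava $E$-theory.

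The following is known about these groups.
\begin{itemize}
\item For $h=1$, Bousfield (\cite{Bous}) expressed them in terms of Adams operations. Davis (\cite{Rep}) used this, with exterior powers of representations, to finish their calculation for all compact simple Lie groups.
\item For $h=2$, Wang (\cite{Wang}) computed $\pi_*\Phi_2S^3$ for $p\ge5$. Zhu (\cite{Zhu}), building on \cite{Rez3}, computed the $E$-homology of $\Phi_2S^{2j+1}$.
\item For general $h$, Behrens and Rezk (\cite{BR1}, \cite{BR2}) identified $\Phi_hX$ with a topological Andr\'e--Quillen cohomology spectrum when $X$ is a sphere, $SU(n)$, or $Sp(n)$. This gives a spectral sequence converging to its $E$-homology.
\end{itemize}

A principal purpose of the calculations at height 1 was to find torsion of large order in $\pi_*(G)$. Davis conjectures in \cite{DS} that they find the largest: the $p$-exponent of $\pi_*(SU(n))$ should equal that of $\vp_*(SU(n))$. In particular, no higher periodicity should produce elements of greater order than the first does. The conjecture holds for $n\le p$ by \cite{CMN}, and for $n=p+1$ and $n=2p$ by \cite{DT}.

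In this paper we extend the passage from representation theory to homotopy groups to every height. We then prove the conjectured bound at each height, exactly when $p$ is large compared to $h$ and up to an additive constant otherwise.

Throughout, $G$ is a simply-connected compact simple Lie group such that $H_*(G;\bz)$ has no $p$-torsion. This excludes only $F_4$, $E_6$, $E_7$ and $E_8$ at $p=3$, and $E_8$ at $p=5$. Let $G$ have rational type $(2m_1+1,\ldots,2m_l+1)$, and put $n=1+\max m_i$, so that $n$ has its usual meaning for $SU(n)$. Let $Q=I/I^2\ot\bz_{(p)}$, where $I$ is the augmentation ideal of the representation ring $R(G)$.

Let $E$ be Morava $E$-theory of height $h$, with $\cO=E_0$, $\omega=E_2$, formal group $\cF$, and extended stabilizer group $\GG$. Let $Y$ be the cocharacter lattice of $G$ and $W$ the Weyl group. For a formal group $F$, let $Q_F$ be the cotangent space at the origin of $(F\ot Y)/W$, and let $V_F=Q_F\ot\omega_F^{-1}$, where $\omega_F$ is the cotangent line of $F$. We will see that an isogeny $F\to F'$ induces a map $V_{F'}\to V_F$. For multiplication by $p$ on the multiplicative group, this is the exterior power $\lambda^p$ on $Q$.

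Consider the finite $\cO$-scheme of flags of subgroups
\[
0<H_1<\cdots<H_h\subset\cF,\qquad |H_i|=p^i.
\]
We define $M_h(G)$ to be the module of sections over this scheme of the dual of $V_{\cF/H_h}$, modulo the sections which come from flags with one of the $H_i$ omitted. It is a finitely presented $\cO$-module with an action of $\GG$, and it is constructed from the root datum alone.

Our main results are the following.

\begin{thm}\label{main}
Let $h\ge1$.

\noindent a. For all $m$ there are $\GG$-isomorphisms
\[
E^\wedge_{2m+1-h}(\Phi_hG)\approx M_h(G)\ot\omega^m,\qquad E^\wedge_{2m-h}(\Phi_hG)=0.
\]

\noindent b. The localization of $M_h(G)$ at the prime ideal $(p)$ is the direct sum of $\prod_{j=1}^{h-1}(p^j-1)$ copies of $(Q/\lambda^pQ)\ot\cO_{(p)}$.

\noindent c. If $h^2<2p-2$, then
\[
\pi_d\Phi_hG\approx\bigoplus_{\substack{0\le s\le h^2\\2m+1=d+h+s}}H^s(\GG;M_h(G)\ot\omega^m).
\]
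\end{thm}

For $h=1$, part (c) is Bousfield's theorem for $G$. Part (b) says that the cokernel of $\lambda^p$, on which the calculations of \cite{Rep} are based, reappears at every height.

\begin{thm}\label{expthm}
Suppose that all the groups $\vp_{2m}(G)$ are cyclic, as they are for $SU(n)$, $Sp(l)$, and $Spin(2l+1)$. Let $p^e$ be the exponent of $\vp_*(G)$.

\noindent a. For all $h$, $s$, and $m$, the order of $\vp_{2m}(G)$ annihilates $H^s(\GG;M_h(G)\ot\omega^m)$.

\noindent b. If $h^2<2p-2$, then $p^e$ annihilates $\pi_*\Phi_hG$.

\noindent c. For every $h$ there is a constant $c$, depending only on $h$ and $p$, such that $p^{e+c}$ annihilates $\pi_*\Phi_hG$.

\noindent Without the cyclicity hypothesis, all three statements hold with the $v_1$-periodic groups of $SU(n)$ in place of those of $G$.
\end{thm}

This is not a consequence of an exponent for a loop space of $G$. In Section \ref{ex} we will see that $p^e$ need not annihilate the spectrum $\Phi_hG$.

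The same mechanism applies to the unstable Novikov spectral sequence (UNSS) of \cite{BCM}, which sees all heights at once and converges to the actual homotopy groups.

\begin{thm}\label{unss}
For $m\ge n$ and all $s$, the group $E_2^{s,2m+1}(SU(n))$ of the UNSS is annihilated by the order of $\vp_{2m}(SU(n))$. Hence the bound in Davis's conjecture holds for the torsion in the associated graded of $\pi_*(SU(n))$ for the Novikov filtration. It holds for $\pi_d(SU(n))$ itself whenever the filtrations occurring in that group differ by less than $2p-2$.
\end{thm}

We do not prove the conjecture itself. What remains is to exclude extensions between distant Novikov filtrations. Also, Theorems \ref{main} and \ref{expthm} are $K(h)$-local statements. Since the telescope conjecture fails for $h\ge2$ (\cite{BHLS}), they do not imply their telescopic analogues.

In Section \ref{rep} we relate $V_{\cF}$ to the $E$-cohomology of $G$. The main step is in Section \ref{vanish}, where we show that the $E_2$-term of the Behrens--Rezk spectral sequence lies on a single line, at every height. The proof splits off \'etale factors of a $p$-divisible group one at a time, in the manner of the Solomon--Tits theorem. We compute $E^\wedge_*\Phi_hG$ in Section \ref{Ehom} and pass to homotopy groups in Section \ref{htpy}. The UNSS is treated in Section \ref{nov}.

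The exponent arguments depend on the fact that Adams operations, including the unstable operation $\Psi^p$, are central. For $E$-theory this is due to Rezk (\cite{Rez3}); for cobordism see \cite{SW} and \cite{GW}.

\section{Representation theory and power operations}\label{rep}

We take $E$ to be associated to the Honda formal group over $\mathbf F_{p^h}$, so that $\cO=W(\mathbf F_{p^h})[[u_1,\ldots,u_{h-1}]]$. We also regard $\cF$ as a $p$-divisible group over $\Spec\cO$. The facts in the next two paragraphs can be found in \cite{Rez1} and \cite[\S2]{BR1}.

The subgroups $H\subset\cF$ of order $p^k$ are classified by a finite free $\cO$-algebra $S_k$. The quotient $\cF/H$ is classified by a second map $t:\cO\to S_k$. The ring of additive power operations is $\Gamma=\bigoplus\Gamma[k]$, where $\Gamma[k]=\Hom_{\cO}(S_k,\cO)$. A $\Gamma$-module $V$ is a contravariant functor on those isogenies of deformations which lift powers of Frobenius. For a subgroup $H$ defined over an $\cO$-algebra $B$, let $V_H$ be the base change of $V$ along $\cO\xrightarrow{t}S_k\to B$. Then an inclusion $H\subset H'$ gives a $B$-linear map $V_{H'}\to V_H$, compatibly with composition and base change. We write $\Ob$ for $\cO$ with $\Gamma[k]$ acting as 0 for $k>0$.

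For any space $X$, $E^0(X)$ is a $\Gamma$-module. If $X$ is the classifying space of a torus, the structure maps are pullback along isogenies. In particular, on $\omega=\widetilde E^0(S^2)$ they are given by the derivative of the isogeny at the origin. Let $V(X)$ denote the indecomposables of $E^*(X)$ in degree 1. This is a module over the ring $\Delta^1$ of \cite{BR1}, which suspension identifies with $\Gamma$. We have $V(S^{2j+1})=\omega^j$.

Localized at $p$, the group $G$ is built from the spheres $S^{2m_i+1}$ by finitely many fibrations. For the classical groups this follows from the standard fibrations and Harris's splittings. For the exceptional groups see \cite[1.1]{BDMi} and \cite[\S1]{DT}. Since $H_*(G;\bz_{(p)})$ is free of rank $2^l$, the Serre spectral sequence of each of these fibrations $X'\to X\to X''$ collapses. Therefore $E^*(X)$ is an exterior algebra on odd generators, it is free over $E^*(X'')$, and
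\begin{equation}\label{ses}
0\to V(X'')\to V(X)\to V(X')\to0
\end{equation}
is exact.

\begin{prop}\label{lattice}
a. The $\Gamma$-module $V(G)$ is free over $\cO$. Its structure map $V_{H'}\to V_H$ is an isomorphism whenever $H'/H$ is \'etale.

\noindent b. There is an injection $V(G)\to\bigoplus\omega^{m_i}$ which commutes with $\Gamma$ and $\GG$ and is a rational isomorphism.

\noindent c. We have $V(G)\approx V_{\cF}$. Over torsion-free rings, its structure maps are the maps induced by isogenies on $Q_{\cF}$, divided by those induced on $\omega$.
\end{prop}

\begin{proof}
By (\ref{ses}), $V(G)$ has a filtration with quotients $\omega^{m_i}$. The derivative of an \'etale isogeny is a unit, and (a) follows. For (b), restrict along maps $S^{2m_i+1}\to G$ which form a basis of $\pi_*(G)\ot\bq$.

Let $T$ be a maximal torus. By Borel's theorem, $H^*(BG;\bz_{(p)})$ is equal to $H^*(BT;\bz_{(p)})^W$, and it is polynomial on classes which suspend to generators of $H^*(G;\bz_{(p)})$. Filtering by degree, we see that $E^0(BG)=E^0(BT)^W$ is a power series ring. The same filtration shows that its generators still generate the invariants after base change to any torsion-free ring. So the module of indecomposables of $E^0(BG)$ is $Q_{\cF}$, with $\Gamma$ acting by pullback along isogenies.

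Suspension gives an isomorphism $Q_{\cF}\to\omega\ot V(G)$ of $\cO$-modules. The maps in (b) and their adjoints $S^{2m_i+2}\to BG$ embed both sides compatibly as $\Gamma$-submodules of $\bigoplus\omega^{m_i+1}$. Hence the isomorphism is $\Gamma$-linear.
\end{proof}

For an integer $k\ge1$, let $\Psi^k=(k^{m_1},\ldots,k^{m_l})\in\bz_{(p)}^l$. Let $\Lambda$ be the $\bz_{(p)}$-subalgebra spanned by the $\Psi^k$. It acts diagonally on $\bigoplus\omega^{m_i}$, commuting with $\Gamma$ and $\GG$. We identify $\bz_p^\times$ with the central subgroup of $\GG$ in such a way that $k$ acts on $\omega$ as multiplication by $k$. This subgroup acts trivially on $\cO$ and on $\Gamma$, because it preserves every deformation and every subgroup.

\begin{prop}\label{central}
The action of $\Lambda$ preserves $V(G)$. If $k$ is prime to $p$, then $\Psi^k$ acts as the element $k\in\GG$. The operator $\Psi^p$ acts as a central element of $\Gamma$ which lies in $\Gamma[h]$.
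\end{prop}

\begin{proof}
The statement for $k$ prime to $p$ follows from \ref{lattice}(b). On the Honda formal group, $[p]$ is the $h$th power of Frobenius, and that power acts trivially on $\mathbf F_{p^h}$. So $[p]$ is a natural endomorphism of the identity functor of the category of deformations and isogenies. It therefore defines a central element of $\Gamma$, lying in $\Gamma[h]$. This element acts on $\omega^j$ as $p^j$, and we apply \ref{lattice}(b) again. Every $\Psi^k$ is a product of operators of these two kinds.
\end{proof}

\section{The complex of finite subgroups}\label{vanish}

Let $\cA$ be a $p$-divisible group over a ring $B$. By a subgroup we mean a finite locally free subgroup defined over some $B$-algebra $C$. A \emph{coefficient system} $D$ assigns to each subgroup $H$ a finitely generated projective $C$-module $D(H)$, covariantly in $H$ and compatibly with base change. We call $D$ \emph{\'etale invariant} if $D(H)\to D(H')$ is an isomorphism whenever $H'/H$ is \'etale.

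Let $\cP$ be the functor which assigns to $C$ the poset of subgroups whose order is everywhere greater than 1. An element of $C^j(\cP;D)$ is a rule, natural in $C$, which assigns to each chain $H_0\subset\cdots\subset H_j$ in $\cP$ an element of $D(H_j)$. The differential is the alternating sum over omitted terms, using $D(H_j)\to D(H_{j+1})$ when the last term is omitted. Let $K(\cA,D)$ be the augmented complex
\[
D(0)\to C^0(\cP;D)\to C^1(\cP;D)\to\cdots,
\]
with $D(0)$ in degree 0.

We use the same notation for any poset-valued functor $\cR$ with a map to $\cP$. The usual lemma on retractions holds. Suppose $\rho:\cR\to\cR'$ is a natural order-preserving retraction onto a subfunctor, with $\rho H\subset H$. Then restriction $C^*(\cR;D)\to C^*(\cR';D)$ is a homotopy equivalence with inverse $\rho^*$. The homotopy sends $f$ to
\[
(H_0,\ldots,H_j)\mapsto\sum_i(-1)^if(\rho H_0,\ldots,\rho H_i,H_i,\ldots,H_j).
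\]

\begin{prop}\label{split}
Let $0\to\cA'\to\cA\xrightarrow{\pi}\bq_p/\bz_p\to0$ be an exact sequence of $p$-divisible groups over $B$, and let $D$ be \'etale invariant. Let $A$ be the ring of functions on the $\cA'[p]$-torsor $S=\{x\in\cA[p]:\pi x=1/p\}$. Then $K(\cA,D)$ is quasi-isomorphic to $(A/B)\ot_BK(\cA',D)$, with degrees raised by one.
\end{prop}

\begin{proof}
For a subgroup $H$, the intersection $H\cap\cA'$ is open and closed in $H$. So it is again a subgroup, and its formation commutes with base change. Let $\cP^+\subset\cP$ consist of those $H$ for which $H\cap\cA'$ lies in $\cP$, and let $\cP'$ be the poset for $\cA'$. The subfunctor $\cP^+$ is closed upwards and is defined by a condition which is open and closed on the base. It retracts onto $\cP'$ by $\rho H=H\cap\cA'$.

For $x\in S$, let $L_x\approx\bz/p$ be the subgroup generated by $x$. Let $\cR$ consist of the pairs $(x,H)$ with $L_x\subset H$, ordered by inclusion for fixed $x$. Let $\cR^+$ be the part with $H\in\cP^+$.

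If $H\in\cP$ and $H\cap\cA'=0$, then $\pi$ maps $H$ isomorphically onto a nonzero cyclic group. So $H$ contains $L_x$ for exactly one $x$. It follows that the chains of $\cP$ which begin outside $\cP^+$ correspond bijectively to the chains of $\cR$ which begin outside $\cR^+$. Thus in the square
\[
\begin{CD}
C^*(\cP;D)@>>>C^*(\cP^+;D)\\
@VVV@VVV\\
C^*(\cR;D)@>>>C^*(\cR^+;D)
\end{CD}
\]
the horizontal maps are surjective with isomorphic kernels, and the square is homotopy cartesian.

Now $\cR$ retracts onto $S$ by $(x,H)\mapsto(x,L_x)$. Also $\cR^+$ retracts onto a copy of $S\times\cP'$ by
\[
(x,H)\mapsto(x,L_x\oplus(H\cap\cA')).
\]
\'Etale invariance gives natural isomorphisms $D(0)\approx D(L_x)$ and $D(H')\approx D(L_x\oplus H')$ for $H'\in\cP'$. Hence $C^*(\cP;D)$ is the homotopy pullback of
\[
C^*(\cP';D)\longrightarrow A\ot C^*(\cP';D)\longleftarrow A\ot D(0).
\]
The first map is the composite of $\rho^*$ with restriction to $S\times\cP'$, so it is $f\mapsto1\ot f$. The second is the augmentation tensored with $A$. All these identifications are compatible with the maps from $D(0)$. Therefore $K(\cA,D)$ is the homotopy fibre of
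\[
K(\cA',D)\to A\ot K(\cA',D).
\]
Since $A$ is finite and faithfully flat over $B$, the map $B\to A$ is injective with projective cokernel. The result follows.
\end{proof}

Let $V$ be a $\Gamma$-module which is finite and free over $\cO$, and put $D(H)=V_H^\vee$. Chains $0<H_1<\cdots<H_s$ in $\cF$ with successive indices $p^{k_1},\ldots,p^{k_s}$ are classified by $S_{k_1}\ot\cdots\ot S_{k_s}$, where each tensor product uses $t$ on the left. So the normalization of $K(\cF,D)$ is the bar complex
\[
\Hom_{\cO}(\widetilde\Gamma^{\ot s}\ot V,\cO),\qquad\widetilde\Gamma=\bigoplus_{k>0}\Gamma[k],
\]
which computes $\Ext^*_\Gamma(V,\Ob)$. The face of the bar complex which involves the action on $\Ob$ is zero, and so the differential is $\cO$-linear. This modular description of the bar complex is used in \cite{BR1}.

Filter this complex by the order $p^k$ of $H_s$. The $k$th quotient is a sum of copies of the dual of the weight $k$ part of the bar complex $B(\Ob,\widetilde\Gamma,\Ob)$. By Rezk's Koszul theorem (\cite{Rez2}; see \cite[\S2]{BR1}), that part is acyclic for $k>h$. It is a bounded complex of finite free modules, so it is then contractible, and it remains so after any base change.

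Let $K(V)$ be the quotient complex of normalized cochains on chains with $|H_s|\le p^h$. It consists of finite free $\cO$-modules in degrees $0$ through $h$. We have just shown that for every $\cO$-algebra $B$ there is a quasi-isomorphism
\begin{equation}\label{bc}
K(\cF_B,D)\simeq K(V)\ot_{\cO}B.
\end{equation}
Let $M(V)=H^hK(V)$. By \ref{lattice}(c), $M(V(G))$ is the module $M_h(G)$ of Section \ref{intro}.

\begin{thm}\label{conc}
If $D$ is \'etale invariant, then $\Ext^s_\Gamma(V,\Ob)=0$ for $s\ne h$, and $\Ext^h_\Gamma(V,\Ob)=M(V)$.
\end{thm}

\begin{proof}
We must show that $H^sK(V)=0$ for $s<h$. Let $\mathfrak p$ be a prime of $\cO$, and let $\kappa$ be an algebraic closure of its residue field. Then $\cF_\kappa$ is the product of a connected group of some height $i$ and $(\bq_p/\bz_p)^{h-i}$. By (\ref{bc}) and $h-i$ applications of Proposition \ref{split}, $K(V)\ot\kappa$ has no cohomology below degree $h-i$.

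The prime $\mathfrak p$ contains the $i$ elements $p,u_1,\ldots,u_{i-1}$, so the regular local ring $\cO_{\mathfrak p}$ has depth at least $i$. The localization $K(V)_{\mathfrak p}$ is homotopy equivalent to a minimal complex of finite free modules. By the previous paragraph, this minimal complex lies in degrees $h-i$ through $h$.

Suppose now that $\bigoplus_{s<h}H^sK(V)\ne0$, and take $\mathfrak p$ minimal in its support. Then the cohomology of the minimal complex below degree $h$ has finite length. The acyclicity lemma (\cite[1.8]{PS}) says that if a complex $0\to L_i\to\cdots\to L_0$ of finite free modules over a local ring of depth at least $i$ has homology of finite length in positive degrees, then that homology is zero. This is a contradiction.
\end{proof}

\section{Determination of $E^\wedge_*(\Phi_hG)$}\label{Ehom}

Behrens and Rezk construct a natural map from $\Phi_hX$ to the topological Andr\'e--Quillen cohomology of the cochains of $X$ in the $K(h)$-local sphere. For finite $X$, extension of scalars gives a natural $\GG$-equivariant map
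\[
c_X:L_{K(h)}(E\wedge\Phi_hX)\to\TAQ_E(E^{X_+}).
\]
The main theorem of \cite{BR1} says that their map is an equivalence when $X$ is an odd sphere. In that case both sides are built from finitely many $K(h)$-locally dualizable spectra (\cite[\S\S4, 5, 8]{BR1}), so $c_X$ is an equivalence too.

For each fibration $X'\to X\to X''$ of Section \ref{rep}, $E^*(X)$ is free over $E^*(X'')$. The K\"unneth spectral sequence then gives
\[
E^{X'_+}\simeq E^{X_+}\wedge_{E^{X''_+}}E.
\]
So the source and target of $c$ both carry these fibrations to fibre sequences. By induction, $c_G$ is an equivalence. This is the argument used for $SU(n)$ in \cite[\S8]{BR2}.

\begin{proof}[Proof of Theorem \ref{main}(a).]
We use the cohomological form of the Basterra spectral sequence of \cite[\S4]{BR1}. Let $J$ be the augmentation ideal of $E^{G_+}$, and let $\overline{\mathbb P}$ be the free nonunital commutative $E$-algebra monad. The spectrum $\TAQ_E(E^{G_+})$ is the totalization of the $E$-linear dual of the simplicial module $\overline{\mathbb P}^{\,\bullet}J$.

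Since $\pi_*J$ is finite and free, the dual of $\overline{\mathbb P}^{\,s}J$ has homotopy $\Hom_{E_*}(\overline{\mathbb T}^s\pi_*J,E_*)$, where $\overline{\mathbb T}$ is the nonunital part of Rezk's monad $\mathbb T$. By \cite[\S3]{BR1}, the indecomposables of $\mathbb T\overline{\mathbb T}^{\,\bullet}\pi_*J$ form a complex of free modules over the rings $\Delta^q$ of power operations, and the homology of this complex is the Andr\'e--Quillen homology of the augmented graded commutative algebra $E^*(G)$. That algebra is exterior on odd generators, hence free. So the complex is a free resolution of the indecomposables of $E^*(G)$. These are $V(G)$ in degree 1 and zero in even degrees.

The Bousfield--Kan spectral sequence converging to $\pi_{t-s}\TAQ_E(E^{G_+})$ therefore has
\[
E_2^{s,2m+1}=\Ext^s_\Gamma(V(G),\Ob)\ot\omega^m,\qquad E_2^{s,2m}=0.
\]
By \ref{lattice}(a) and Theorem \ref{conc}, it is concentrated on the line $s=h$. So it collapses and converges, and gives the stated groups. Every step is natural for automorphisms of $E$ and for self-maps of the space $G$.
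\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b).]
Let $B$ be a complete discrete valuation ring which is faithfully flat over $\cO_{(p)}$, has uniformizer $p$, and has algebraically closed residue field. The $p$-divisible group $\cF_B$ is an extension of $(\bq_p/\bz_p)^{h-1}$ by $\mu_{p^\infty}$. We apply Proposition \ref{split} $h-1$ times. The modules $A/B$ which occur are free of ranks $p^{h-1}-1,\ldots,p-1$. By (\ref{bc}), $M_h(G)\ot B$ is the sum of $\prod_{j=1}^{h-1}(p^j-1)$ copies of $H^1K(\mu_{p^\infty},D)$.

The poset of nonzero subgroups of $\mu_{p^\infty}$ retracts onto $\mu_p$. So $H^1K(\mu_{p^\infty},D)$ is the cokernel of $D(0)\to D(\mu_p)$. The formal group of $\cF_B$ is isomorphic to the multiplicative group, and the isogeny with kernel $\mu_p$ is isomorphic to $[p]$. Since $R(G)=R(T)^W$, the module $Q_F$ for the multiplicative group is $Q\ot B$, and $[p]$ acts on it as $\psi^p$. By Newton's formula, $\psi^p=p\lambda^p$ on $I/I^2$.

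By \ref{lattice}(c), the map $D(0)\to D(\mu_p)$ is therefore the transpose of $\lambda^p$. Its cokernel is isomorphic to $(Q/\lambda^pQ)\ot B$. Elementary divisors over $\cO_{(p)}$ can be read off after base change to $B$, and this completes the proof.
\end{proof}

\section{Determination of $\pi_*(\Phi_hG)$ and its exponent}\label{htpy}

For an integer $m$, let $J_m\subset\Lambda$ be the ideal generated by $\Psi^p$ and the elements $\Psi^k-k^m$ with $k$ prime to $p$. Put
\[
R_m(G)=\Lambda/J_m.
\]
This ring is a quotient of $\bz_{(p)}$. It is also a quotient of $\Lambda/(\Psi^p)$, which is finite. So $R_m(G)$ is a finite cyclic group whose order is bounded independently of $m$.

\begin{prop}\label{Rm}
If $\vp_{2m}(G)$ is cyclic, then it has the same order as $R_m(G)$. In all cases $R_m(G)$ is a quotient of $R_m(SU(n))$.
\end{prop}

\begin{proof}
By \cite[\S2]{Rep}, $Q\approx PK^1(G)_{(p)}$. The ring $\Lambda$ acts faithfully on this module, with $\Psi^k$ acting as $\psi^k$. Bousfield's theorem (\cite{Bous}, \cite[4.1]{Rep}) says that $\vp_{2m}(G)$ and $\vp_{2m-1}(G)$ are the Pontryagin duals of the cokernel and kernel of $\psi^r-r^m$ on $Q/\psi^pQ$, where $r$ generates $(\bz/p^2)^\times$. Since $r$ topologically generates $\bz_p^\times$, the cokernel is $Q/J_mQ$.

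If $R_m(G)=0$, this group is zero. Otherwise $J_m$ lies in a unique maximal ideal $\mathfrak n$. If $Q/J_mQ$ is cyclic, then $Q_{\mathfrak n}$ is a cyclic $\Lambda_{\mathfrak n}$-module by Nakayama's lemma. It is also faithful, so it is free of rank one. Hence $Q/J_mQ\approx R_m(G)$.

The last statement holds because all $m_i$ lie in $\{1,\ldots,n-1\}$, so that the ring $\Lambda$ for $G$ is a quotient of that for $SU(n)$.
\end{proof}

The groups $\vp_{2m}(SU(n))$ are cyclic by \cite{D}. The same is then true for $Sp(l)$ and $Spin(2l+1)$, which are $p$-local retracts of $SU(2l)$. Also $\vp_{2m-1}(G)$ has the same order as $\vp_{2m}(G)$. So under the hypothesis of Theorem \ref{expthm}, $p^e$ is the largest order of a group $R_m(G)$.

The next result, together with Proposition \ref{Rm}, proves Theorem \ref{expthm}(a).

\begin{prop}\label{kill}
The ideal $J_m$ annihilates $H^s(\GG;M_h(G)\ot\omega^m)$.
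\end{prop}

\begin{proof}
The ring $\Lambda$ acts on $M_h(G)=\Ext^h_\Gamma(V(G),\Ob)$ through $V(G)$, commuting with $\GG$. A central element of $\Gamma$ induces the same map on $\Ext$ through either variable. By Proposition \ref{central}, $\Psi^p$ is such an element, and it acts as 0 on $\Ob$. So $\Psi^p$ is 0 on $M_h(G)$.

If $k$ is prime to $p$, the element $k\in\GG$ acts as $\Psi^k$ on $V(G)$, trivially on $\Gamma$ and $\cO$, and as $k^m$ on $\omega^m$. So it acts on $M_h(G)\ot\omega^m$ as $k^m(\Psi^k)^{-1}$. A central element of a group acts trivially on its cohomology. Hence $\Psi^k=k^m$ on $H^s$.
\end{proof}

To control differentials and extensions we need an actual map. Choose a prime $r$ which generates $(\bz/p^2)^\times$ and does not divide $|W|$. There is a self-map of $BG$ which acts on $H^{2j}(BG;\bq)$ as $r^j$ (\cite{Wil}). Let $\tau:G\to G$ be its loop map. It acts on $\pi_{2m_i+1}(G)\ot\bq$ as $r^{m_i+1}$. By \ref{lattice}(b), it acts on $V(G)$ as $r\Psi^r$. Proposition \ref{kill} now gives
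\begin{equation}\label{tau}
\tau=r^{m+1}\quad\text{on }H^s(\GG;M_h(G)\ot\omega^m).
\end{equation}

Let $\nu(-)$ denote the exponent of $p$. For $\sigma\ge0$, define
\[
c(\sigma)=\rho+\nu(\rho!),\qquad\text{where }\rho=\lfloor \sigma/(2p-2)\rfloor.
\]

\begin{lem}\label{ext}
Let $N$ be a $\bz_{(p)}$-module with an endomorphism $\tau$ and a finite $\tau$-stable filtration. Suppose its quotients $N_m$ are indexed by distinct integers $m$ in an interval of length $\sigma/2$. Suppose also that $\tau=r^{m+1}$ and $p^a=0$ on $N_m$. Then $p^{a+c(\sigma)}N=0$. If $\sigma<2p-2$, then $N\approx\bigoplus N_m$.
\end{lem}

\begin{proof}
Let $P_m(x)=\prod_{j\ne m}(x-r^{j+1})$. The operator $p^aP_m(\tau)$ is a product of commuting operators, one annihilating each quotient, and so it is zero on $N$. The same holds for $\prod_j(\tau-r^{j+1})$. Lagrange interpolation gives
\[
1=\sum_mP_m(x)/P_m(r^{m+1}).
\]
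Now $\nu(r^m-r^j)$ is $1+\nu(m-j)$ if $p-1$ divides $m-j$, and is 0 otherwise. Hence $\nu(P_m(r^{m+1}))$ is at most $\alpha+\beta+\nu(\alpha!\,\beta!)$ for some $\alpha,\beta\ge0$ with $\alpha+\beta\le\rho$. This is at most $c(\sigma)$. Multiplying the interpolation formula by $p^{a+c(\sigma)}$ proves the first claim. If $\sigma<2p-2$, the denominators are units, and the summands of the formula are orthogonal idempotents which split the filtration.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(c) and \ref{expthm}(b),(c).]
The $E$-homology of $\Phi_hG$ is finitely generated. So there is a natural spectral sequence (\cite{DH}, \cite{BH})
\[
H^s(\GG;E^\wedge_t\Phi_hG)\Longrightarrow\pi_{t-s}\Phi_hG.
\]
By the Hopkins--Ravenel theorem, there is a number $\sigma$, depending only on $h$ and $p$, such that at some finite page the spectral sequence vanishes for $s>\sigma$ (\cite[\S\S4, 10]{Mat}). If $p-1$ does not divide $h$, it vanishes for $s>h^2$ already at $E_2$, and we may take $\sigma=h^2$.

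By Theorem \ref{main}(a), the quotients in the filtration of $\pi_d\Phi_hG$ are subquotients of the groups $H^s(\GG;M_h(G)\ot\omega^m)$ with $2m+1=d+h+s$ and $0\le s\le \sigma$. Proposition \ref{kill} and (\ref{tau}) show that Lemma \ref{ext} applies, with $p^a$ the largest order of an $R_m(G)$. With Proposition \ref{Rm}, this proves \ref{expthm}(c) with $c=c(\sigma)$.

Now suppose $h^2<2p-2$. Then $p-1$ does not divide $h$, and $c(h^2)=0$. This proves \ref{expthm}(b). A differential $d_j$ between nonzero groups has $j$ odd and $3\le j\le h^2$. It raises $m$ by $(j-1)/2$, which lies strictly between 0 and $p-1$. By (\ref{tau}), $\tau$ acts on its source and target by scalars whose difference is a unit. Since $d_j$ commutes with $\tau$, it is zero. The splitting in Lemma \ref{ext} now gives \ref{main}(c).
\end{proof}

\section{The unstable Novikov spectral sequence}\label{nov}

We recall the $E_2$-term from \cite{BCM}. Write $BP_*BP=BP_*[h_1,h_2,\ldots]$, where $h_i$ is conjugate to $t_i$, and let $\ell(I)$ be the number of factors in the monomial $h^I$. For a free $BP_*$-module $N$, let $U(N)\subset BP_*BP\ot N$ be the span of the elements $h^I\ot x$ with $2\ell(I)<|x|$. A comodule is unstable if its coaction factors through $U(N)$.

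The coalgebra primitives $P\subset BP_*(G)$ form an unstable comodule which is free on generators of degrees $2m_i+1$. The group $E_2^{s,t}(G)$ is the cohomology of the comodule primitives of degree $t$ in the cobar resolution $U^{\bullet+1}(P)$. It is zero for $t$ even. The spectral sequence is natural and converges to $\pi_{t-s}(G)_{(p)}$.

\begin{prop}\label{bp}
Let $k\ge1$. Every $BP_*$-free unstable comodule $N$ concentrated in odd degrees has a natural comodule endomorphism $\Psi^k$ which acts as $k^j$ on the primitives of degree $2j+1$ in $N\ot\bq$.
\end{prop}

\begin{proof}
Let $F$ be the formal group law of $BP$. The series $[k](x)$ is a $p$-typical curve, so
\[
[k](x)={\sum_i}^F c_ix^{p^i}\qquad\text{with }c_i\in BP_*\text{ and }c_0=k.
\]
The series $[k](x)/k$ is a strict isomorphism from $F$ to the law $k^{-1}F(kx,ky)$. The universal strict isomorphism is the formal sum of the $h_ix^{p^i}$, formed in its target. So $[k](x)/k$ is classified by a map of left $BP_*$-algebras $\phi:BP_*BP\to BP_*\ot\bq$ with
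\[
\phi(h_i)=c_i/k,\qquad\phi(\eta_Rv)=k^{|v|/2}v.
\]
If the coaction sends $x$ to $\sum\gamma\ot x'$, define
\[
\Psi^kx=\sum\phi(\gamma)\,k^{(|x'|-1)/2}x'\in N\ot\bq.
\]
The formula for $\phi\eta_R$ shows that this is well defined. It is $BP_*$-linear and natural, and it has the stated effect on primitives. Since $N\ot\bq$ is generated over $BP_*$ by primitives, $\Psi^k$ is a comodule map.

Finally, the denominator of $\phi(h^I)$ is $k^{\ell(I)}$, and the unstable condition says that $\ell(I)\le(|x'|-1)/2$. So $\Psi^k$ preserves $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unss}.]
The argument works for any of our groups $G$. By Proposition \ref{bp}, $\Lambda$ acts on $P$ and hence on $E_2^{s,2m+1}(G)$.

There are two chain maps of the cobar resolution which extend $\Psi^k$ on $P$. One is $U^{\bullet+1}(\Psi^k)$. The other is the natural endomorphism $\Psi^k$ of each term. The resolution is split over $BP_*$ and its terms are cofree, so these two maps are chain homotopic. The first induces the action of $\Lambda$, while the second acts as $k^m$ on primitives of degree $2m+1$. Thus
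\[
\Psi^k=k^m\quad\text{on }E_2^{s,2m+1}(G),\quad\text{for all }k\ge1.
\]

Let $m\ge n$. The $m$th finite difference of $x^{m_i}$ is zero, so
\[
\sum_{k=1}^m(-1)^{m-k}\binom mk\Psi^k=0\quad\text{in }\Lambda.
\]
This sum acts on $E_2^{s,2m+1}(G)$ as $m!$. Since $\nu(m!)<m$, it follows that $\Psi^p=p^m$ acts as zero. So $J_m$ annihilates $E_2^{s,2m+1}(G)$, and the first statement follows from Proposition \ref{Rm}.

For $d<2n$, the group $\pi_d(SU(n))$ is torsion-free. For $d\ge2n$ it is finite, and only terms with $m\ge n$ contribute to it. This gives the second statement. The map $\tau$ acts on $P$ as $r\Psi^r$, as one sees rationally, and hence on $E_2^{s,2m+1}$ as $r^{m+1}$. Lemma \ref{ext} now gives the last statement.
\end{proof}

The proof shows a little more. Let $p^e$ be the exponent of $\vp_*(SU(n))$. If the filtrations occurring in $\pi_d(SU(n))$ differ by at most $\sigma$, then its $p$-torsion is annihilated by $p^{e+c(\sigma)}$.

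\section{Analysis of $SU(p+2)$}\label{ex}

This is the first case of the conjecture which is left open in \cite{DT}. Localized at $p$,
\[
SU(p+2)\simeq B(3,2p+1)\times B(5,2p+3)\times S^7\times\cdots\times S^{2p-1},
\]
where the first two factors are sphere bundles with attaching map $\alpha_1$. By \cite[5.5]{Rep}, the exponent of $\vp_*(SU(p+2))$ is $p^{p+1}$. The upper bound of \cite{DT} for the actual exponent is $p^{p+2}$.

The summand of $Q$ belonging to $B(5,2p+3)$ has a basis $x,y$ with
\[
\lambda^px=p^2x+upy,\qquad\lambda^py=p^{p+1}y,
\]
where $u$ is a unit. The cokernel of $\lambda^p$ on this summand is $\bz/p\oplus\bz/p^{p+2}$. By Theorem \ref{main}(a),(b), the $E$-homology of $\Phi_hSU(p+2)$ is therefore not annihilated by $p^{p+1}$, at any height $h$. So $p^{p+1}$ is an essential self-map of each of these spectra. Nevertheless, by Theorem \ref{expthm}, it induces zero on all their homotopy groups whenever $h^2<2p-2$.

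\end{document}
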